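\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Additive relations in irrational powers of sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a subset of an $N$-term arithmetic progression of positive reals, and let $c$ be irrational. Harrison proved that the $k$-fold sumset of $\{a^c : a \in A\}$ has size asymptotic to $|A|^k/k!$ once $|A|$ exceeds an unspecified power of $\log N$. We show that the power $4k-2+\eps$ suffices, uniformly in $c$. If the progression is short compared with its distance from the origin, then no lower bound in terms of $N$ is needed. We also remove the logarithmic factor from Harrison's bound for additive relations in dense sets, which makes it sharp, and we allow rational exponents of large height.

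The main tool is Wilkie's conjecture with the exponent $m(m-1)+\eps$ for sums of real powers and logarithms in $m$ variables. This exponent is within a factor $2+\eps$ of the best possible. Lowering it below $2$ when $m=2$ would settle a case of the four exponentials conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $N \geq 3$, let $d, \alpha > 0$, and let $A$ be a non-empty subset of the progression
\begin{equation}\label{progression}
\{d(\alpha+n) : n = 0, 1, \dots, N-1\}.
\end{equation}
For real $c$ write $A^{[c]} = \{a^c : a \in A\}$, and write $kA^{[c]}$ for the set of sums of $k$ elements of $A^{[c]}$. Harrison \cite[Theorem 1.1]{Har} proved that $|kA^{[c]}| \sim_k |A|^k/k!$, uniformly in irrational $c$, provided that $|A| \geq (\log N)^{C_1}$. The exponent $C_1 = C_1(k)$ comes from the solution of Wilkie's conjecture by Binyamini, Novikov and Zak \cite{BNZ}. It is computable, but no value is given. Harrison asks what happens for sparser sets, and points out that progress through additive energy would need a stronger counting theorem.

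We prove such a counting theorem and deduce the following. Put
\[ L = \log(3N/|A|). \]
For $0<\delta<1$, call the progression \eqref{progression} \emph{$\delta$-short} if $\alpha \geq (1+|c|)N^{1+\delta}$.

\begin{theorem}[Expansion of sparse sets]\label{expansion}
Let $k \geq 2$ and $\eps > 0$. Let $c$ be irrational, or rational of height greater than $(\log N)^{8k^2}$. Then
\[ |kA^{[c]}| = \frac{|A|^k}{k!} + O_{k,\eps}\left(|A|^{k-1} L^{4k-2+\eps}\right). \]
If the progression is $\delta$-short, then the error term is $O_{k,\delta}(|A|^{k-1})$.
\end{theorem}

Thus any $C_1 > 4k-2$ is admissible, and any $C_1>6$ for two summands. In a short progression the asymptotic holds however slowly $|A|$ tends to infinity. For fixed irrational $c$ and large $X$, this covers every set of integers in $[X, X+X^{1-\delta}]$.

Theorem \ref{expansion} follows from a count of additive relations. A solution of an equation is \emph{non-degenerate} if no proper non-empty subsum vanishes.

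\begin{theorem}[Non-degenerate relations]\label{relations}
Let $s \geq 2$ and $\eps>0$. Let $c$ be irrational, or rational of height greater than $(\log N)^{2s^2}$. For any choice of signs, the equation
\begin{equation}\label{equation}
\pm a_1^c \pm \dots \pm a_s^c = 0
\end{equation}
has $O_{s,\eps}(|A| L^{(s-1)(s-2)+\eps})$ non-degenerate solutions in $A^s$. If the progression is $\delta$-short, then it has $O_{s,\delta}(|A|)$.
\end{theorem}

\begin{corollary}[Equal sums]\label{equalsums}
Let $1 \leq r \leq s$ with $s \geq 2$, and let $c$ be irrational. The number of solutions of $a_1^c+\dots+a_s^c = b_1^c+\dots+b_r^c$ in $A$, with the $a_i$ not a permutation of the $b_j$, is
\[ O_{s,\eps}\left(|A|^{\min(r,s-1)} L^{(r+s-1)(r+s-2)+\eps}\right). \]
If the progression is $\delta$-short, then the number is $O_{s,\delta}(|A|^{\min(r,s-1)})$.
\end{corollary}

In \cite[Theorem 1.3]{Har} the last factor is an unspecified power of $\log N$. Ours is bounded when $|A| \gg N$, and the examples in \cite[Section 1]{Har} show that the estimate is then of the right order. For large integer exponents, Hisatsuga, Miyazaki, Pohoata and Yang \cite{HMPY} have recently used the Pila--Wilkie theorem \cite{PW} to show that there are $O(N^\eps)$ primitive relations among the integers up to $N$, counting all such exponents together.

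We now state the counting theorem. Let $\Q_N$ be the set of non-negative rationals of height at most $N$. Consider
\begin{equation}\label{F}
F(x) = \lambda_0 + \sum_{i=1}^m \lambda_i (\alpha_i+x_i)^{c_i}, \qquad \alpha_i \geq 1, \quad |c_i| \leq \alpha_i N^2,
\end{equation}
where all parameters are real and $\lambda_1, \dots, \lambda_m \neq 0$. A term with $c_i=0$ is to be read as $\lambda_i\log(\alpha_i+x_i)$. Let $S \subseteq \Q_N^m$ be a set of zeros of $F$. An irreducible variety $Y \subseteq \C^m$ defined over $\R$ is \emph{special for $S$} if it contains at least two points of $S$, and $F$ vanishes identically on $Y$ near some smooth point of $Y$ that belongs to $S$.

\begin{theorem}[Point counting]\label{counting}
Let $m \geq 1$ and $0<\eps,\delta<1$. There is a constant $C = C(m,\eps,\delta)$ such that the following holds in each of two cases:
\begin{itemize}
\item the general case, in which $B = (\log N)^{m-1+\eps}$;
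\item the short case, in which $B=1$ and $\alpha_i \geq (1+|c_i|)N^{1+\delta}$ for all $i$.
\end{itemize}
If $S \subseteq \Q_N^m$ is a set of more than $CB^m$ zeros of $F$, then some variety of degree at most $CB^m$ is special for $S$.
\end{theorem}

In particular, only $O_{m,\eps}((\log N)^{m(m-1)+\eps})$ points of $\Q_N^m$ lie on the hypersurface $F=0$ and on none of its semi-algebraic arcs. The polylogarithmic bounds of \cite{BNZ, BCN} apply to far more general sets, but their exponents are not specified. Explicit exponents were known for curves and for certain surfaces; see for example Pila \cite{Pil07, Pil10}.

Two classical examples limit further improvement of Theorem \ref{counting}. First, let $p_1, \dots, p_m$ be distinct primes and let $(e_{ij})$ be an antisymmetric integer matrix with $|e_{ij}| \leq t$. The integers $n_i = \prod_j p_j^{t+e_{ij}}$ satisfy
\[ \sum_i \log p_i \log n_i = t\Big(\sum_i \log p_i\Big)^2. \]
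This hypersurface contains no algebraic arc, as one sees by taking residues of $\sum_i (\log p_i)\, dn_i/n_i$. So the exponent cannot be smaller than $m(m-1)/2$. Second, if $c$ is irrational and $2^c, 3^c$ are integers, then $y=x^c$ has $\gg (\log N)^2$ integer points of height at most $N$. An exponent below $2$ for $m=2$ would rule this out, which is a well-known case of the four exponentials conjecture. The same two numbers $m(m-1)$ and $m(m-1)/2$ occur as the known and the conjectured bound for the rank of the vectors of logarithms of algebraic numbers in a hyperplane with no non-zero rational point \cite[Chapter 11]{Wald}.

Finally, the statement one would most like to have follows from a standard conjecture.

\begin{theorem}[Conditional removal of the logarithm]\label{conditional}
Assume Schanuel's conjecture. Then, for irrational $c$, Theorems \ref{expansion} and \ref{relations} hold with $L$ replaced by $1$.
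\end{theorem}

\subsection{Outline of the paper}

Section \ref{prelim} contains algebraic preliminaries. In Section \ref{functional} we find the special varieties for \eqref{equation}.

Theorem \ref{counting} is proved in Section \ref{proofcounting}. The determinant method \cite{BP} puts the points on a hypersurface of degree about $D=(\log N)^{m-1}$. The difficulty is that the degrees grow when this step is repeated on subvarieties. We show that the same degree works on every irreducible variety $Z$.

If the equations of $Z$ have degrees $d_1, \dots, d_j \leq D$, then passing to $Z$ multiplies the number of independent monomials of degree at most $D$ by about $\prod_l d_l/D$. To recover this loss we construct analytic functions $f_0, \dots, f_j$ that vanish on the points, where $f_0$ is a multiple of $F$ and division by $f_l$ costs only a factor $N^{O(d_l)}$. We may then put $D/d_l$ powers of $f_l$ into the determinant. The construction needs a lower bound for the derivatives of $F$ along a subvariety. This comes from Wronskians and Liouville's inequality; compare Binyamini \cite{Bin}, where the differential equations are defined over a number field. Our parameters are arbitrary reals and may be extremely close to degenerate values. We deal with this by a descent in an ultraproduct.

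Section \ref{proofrelations} deduces Theorems \ref{expansion} and \ref{relations} and Corollary \ref{equalsums}. Section \ref{proofconditional} proves Theorem \ref{conditional}.

\subsection{Further questions}

\begin{enumerate}
\item (Arbitrary progressions) Unconditionally, we have not removed the lower bound on $|A|$ outside the short case. Doing so would show that the $c$-th powers of the positive integers do not contain arbitrarily long arithmetic progressions, and we do not know how to prove this for every irrational $c$.
\item (Effectivity) Our exponents are explicit, but the ultraproduct gives no values for the implied constants. Such values would allow $k$ to grow with $N$.
\end{enumerate}

\subsection{Notation and conventions}

The height of a reduced fraction $a/q$ is $\max(|a|,|q|)$. We use $O(\cdot)$ and $\ll$ in the usual way. In proofs, implied constants may depend on $k,s,m,\eps,\delta$, except that in the ultraproduct they are arbitrary standard reals.

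\section{Preliminaries}\label{prelim}

\subsection{Equations of a variety}

Let $Z \subseteq \C^m$ be irreducible of codimension $r<m$. Let $I_D$ be the space of polynomials of degree at most $D$ vanishing on $Z$, and let $\chi(D)$ be its codimension among all polynomials of degree at most $D$. For $1 \leq l \leq r$, let $d_l$ be the least $D$ such that every component of the zero set of $I_D$ containing $Z$ has codimension at least $l$. Put $d_0=1$, and $d_l=\infty$ for $l>r$.

These are Walsh's partial degrees \cite{Walsh}. Parts (a) and (b) below are close to results in \cite{CP, Walsh}, and we include short proofs. The proof of (a) uses valuations as in \cite{KK}.

\begin{lemma}[Partial degrees]\label{partial}
The following hold with constants depending only on $m$.
\begin{enumerate}
\item[(a)] For $D \geq 1$ we have $\chi(D) \gg \prod_{l=1}^m \min(d_l,D)$.
\item[(b)] Let $1 \leq l \leq r$. For some $D \ll d_l$, the differentials of the elements of $I_D$ have rank at least $l$ over $\C(Z)$.
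\item[(c)] With $l$ and $D$ as in (b), suppose that every polynomial of degree at most $2D$ vanishing on $Z \cap \Q_N^m$ vanishes on $Z$. Then there are $P_1, \dots, P_l \in I_{2D}$, with integer coefficients of size $N^{O(d_l)}$, whose differentials are independent over $\C(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $1 \leq D' \leq D<d_{l+1}$. Some irreducible $Y \supseteq Z$ of dimension $e \geq m-l$ satisfies the same equations as $Z$ up to degree $D$. At a smooth point of $Y$ choose $e$ affine-linear local coordinates. Let $\Gamma_n \subseteq \Z^e$ be the set of lexicographically lowest exponents in the expansions of polynomials of degree at most $n$. Then $|\Gamma_n| = \chi(n)$ for $n \leq D$. Also $\Gamma_n+\Gamma_{n'} \subseteq \Gamma_{n+n'}$ and $\{0,1\}^e \subseteq \Gamma_m$. So for a positive integer $t$, the set $\Gamma_{t(D'+m)}+[0,1]^e$ contains the dilate by $t$ of $\Gamma_{D'}+[0,1]^e$. Comparing volumes gives
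\[ \chi(D) \gg (D/D')^{m-l}\chi(D'). \]
Applying this on the successive intervals $[d_l,d_{l+1})$ proves (a). Letting $D \to \infty$, we also find that $\deg Z \gg d_1 \cdots d_r$.

(b) Let $(R,\fm)$ be the local ring of $\C^m$ along $Z$. It is regular of dimension $r$. By prime avoidance it has a system of parameters $G_i \in I_{d_i}$. By B\'ezout's theorem \cite[Section 12.3]{Ful}, the length of $R/(G_1,\dots,G_r)$ is at most $d_1\cdots d_r/\deg Z \ll 1$. Hence $\fm^C \subseteq (G_1,\dots,G_r)$ for some $C \ll 1$. Put $M=1+mC$.

Suppose that the rank in degree $M^m d_l$ is less than $l$. Then for some $D=M^td_l$ the ranks in degrees $D$ and $MD$ have a common value $e<l$. Choose $P_1,\dots,P_e \in I_D$ whose Jacobian in the variables $x_1,\dots,x_e$, say, is non-zero on $Z$. The derivations
\[ G \longmapsto \det\frac{\partial(P_1,\dots,P_e,G)}{\partial(x_1,\dots,x_e,x_a)} \qquad (e<a \leq m) \]
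raise degrees by at most $mD$, and they send $I_{MD}$ into the ideal of $Z$. So all derivatives of $G_1,\dots,G_l$ of order at most $C$ under them vanish on $Z$. These derivations span the tangent space of $P_1=\dots=P_e=0$ at a general point of $Z$. Therefore $G_1,\dots,G_l \in \fm^{C+1}$ in the regular local ring $R/(P_1,\dots,P_e)$. By Nakayama's lemma, $\fm^C \subseteq (G_{l+1},\dots,G_r)$ in that ring. Its dimension is $r-e>r-l$, a contradiction.

(c) The standard monomials of $Z$ for a graded order are closed under division. Halving exponents and rounding down shows that $\chi(2D) \leq 2^m\chi(D)$. By hypothesis, $I_{2D}$ is the kernel of an integer matrix with $\chi(2D)$ independent rows, each of length $N^{O(D)}$. Siegel's lemma in the form of Bombieri and Vaaler \cite{BV} gives a basis of this kernel consisting of integer vectors, the product of whose maximum norms is at most the product of the lengths of the rows. So, for a suitable $C' \ll 1$, fewer than $\chi(D)$ basis vectors have norm above $N^{C'D}$. Let $U$ be the span of the others.

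If the differentials of $U$ had rank less than $l$, there would be $P \in I_D$ with $dP$ outside their $\C(Z)$-span. Since $d(GP)=G\,dP$ on $Z$, we could have $GP \in U$ only for $G$ vanishing on $Z$. Letting $G$ range over the polynomials of degree at most $D$ would give $\dim(I_{2D}/U) \geq \chi(D)$, a contradiction.
\end{proof}

\subsection{Ultraproducts and valuations}

We use a non-principal ultrapower ${}^*\R$ over the positive integers. Elements of $\R$ are called \emph{standard}. An \emph{internal} object is an ultraproduct of ordinary ones, and ordinary theorems apply to it factor by factor. We need the saturation property: an internal set covered by countably many internal sets is covered by finitely many of them. We also need a standard fact about ordered fields.

\begin{lemma}\label{valuation}
Let $K$ be a real closed field of finite transcendence degree over a subfield $K_0$ that is not cofinal in $K$. There are a convex subring $\cO'$ of $K$, with maximal ideal $\fo' \neq 0$, and a real closed field $K' \supseteq K_0$ of smaller transcendence degree, such that $\cO'=K'+\fo'$. Every positive $\eta \in \fo'$ is smaller than all positive elements of $K'$, and its powers tend to zero in $K$.
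\end{lemma}

\begin{proof}
The convex subrings containing $K_0$ form a chain of valuation rings. The chain is finite because the transcendence degree is. Let $\cO'$ be its largest proper member. The elements bounded by a power of $1/\eta$ form a larger member, which must be $K$. Let $K'$ be a maximal subfield of $\cO'$ containing $K_0$. It is algebraically closed in $K$, so it is real closed and has smaller transcendence degree. The ordered field $\cO'/\fo'$ is algebraic over $K'$ by maximality, and hence equals $K'$.
\end{proof}

\section{Functional transcendence}\label{functional}

For irrational $c$ the next lemma is essentially in \cite{Har}, where Ax's theorem is used. We argue by monodromy in order to include rational exponents; compare \cite[Section 6]{HMPY}.

\begin{lemma}[Special varieties]\label{special}
Let $p \in \R_{>0}^s$ be a non-degenerate solution of \eqref{equation}. Let $Y \subseteq \C^s$ be irreducible of positive dimension and degree $\Delta$, and smooth at $p$. Suppose that \eqref{equation} holds on $Y$ near $p$. Then either $Y$ is the line $\C p$, or $c$ is rational of height at most $3s^3\Delta^2$.
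\end{lemma}

\begin{proof}
Assume $Y \neq \C p$ and $c \neq 0$. Cutting by general hyperplanes through $p$, we may take $Y$ to be a curve. Group together the coordinates that are proportional on $Y$. There are at least two groups, and by non-degeneracy each contributes a non-zero multiple of a single $c$-th power. Taking a minimal linear dependence among these powers, we obtain
\[ 1=z_1+\dots+z_t, \qquad z_i=\mu_i y_i^c, \qquad t<s. \]
Here the $y_i$ are non-constant ratios of coordinates and the $z_i$ are linearly independent over $\C$.

Continuation round a loop on the smooth projective model of $Y$ multiplies each $z_i$ by a constant. By independence these constants are all $1$. So $c$ times the order of $y_i$ at any place is an integer. Hence $c=a/q$ in lowest terms, with $q$ dividing $\deg y_1 \leq \Delta$. Moreover the $z_i$ are rational functions, and $\deg z_1 \geq |a|$.

The Brownawell--Masser inequality \cite{BM} gives $\deg z_1 \leq t^2(n+2g)$, where $g$ is the genus and $n$ is the number of places at which some $z_i$ has a zero or pole. Since $n \leq 2s\Delta$ and $2g \leq \Delta^2$, the lemma follows.
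\end{proof}

\section{Proof of Theorem \ref{counting}}\label{proofcounting}

Fix $m,\eps,\delta$ and one of the two cases of the theorem.

\begin{proposition}[Cutting by hypersurfaces of uniform degree]\label{cutting}
There is a constant $C$ with the following property. Let $S \subseteq \Q_N^m$ be a set of zeros of $F$ with no special variety of degree at most $CB^m$. For every irreducible $Z \subseteq \C^m$ of positive dimension, some polynomial of degree at most $CB$ vanishes on $S \cap Z$ but not on $Z$.
\end{proposition}

Apply this to $\C^m$, then to each component of the resulting hypersurface, and so on. B\'ezout's theorem gives $|S| \leq (CB)^m$, which proves Theorem \ref{counting}. It remains to prove the proposition.

\subsection{Passing to an ultraproduct}

Suppose that there is a counterexample, with $S \subseteq Z$, for each $C=1,2,\dots$. We take the ultraproduct and keep the same notation. All varieties, polynomials and holomorphic functions below are internal.

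Call an internal subset of $S$ \emph{thin} if some polynomial of degree $O(B)$ vanishes on it but not on $Z$. Points are thin, finite unions of thin sets are thin, and $S$ is not thin. In particular $S$ and $N$ are infinite. To \emph{shrink} $S$ is to replace it by an internal subset that is not thin. We may always discard a thin set. By saturation, if each point of $S$ satisfies one of countably many internal conditions, then after shrinking all points satisfy the same one. We shall shrink only finitely often. At no stage does $S$ have a special variety of degree $O(B^m)$.

Let $d_l$ be the partial degrees of $Z$, and let $j \leq m-1$ be the largest index with $d_j=O(B)$. For $0 \leq l \leq j$ put
\[ H_l=N^{d_l}, \qquad \cO_l=\{z \in {}^*\C : |z| \leq H_l^{O(1)}\}. \]
Then $\cO_l$ is a valuation ring. Its maximal ideal $\fo_l$ consists of the numbers of modulus at most $H_l^{-n}$ for every standard $n$. Let $k_l=\cO_l/\fo_l$.

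\subsection{Admissible functions}

Put $Q=1$ in the general case and $Q=N^\delta/8$ in the short case. Let $\rho_i=1/\alpha_i$ and $\kappa_i=c_i/\alpha_i$, and let $\tau$ be the tuple of these $2m$ parameters. Define
\[ u_i=\rho_i^{-1}\log(1+\rho_ix_i), \qquad \phi_i=e^{\kappa_iu_i}, \qquad R_i=8Q\rho_i^{-1}\log(1+\rho_iN). \]
We also put $\kappa_0u_0=0$ and $\phi_0=1$. We work on the polydisc $\Omega=\{u : |u_i|<R_i\}$, identifying points near $S$ with their $u$-coordinates. We have $1 \leq R_i \leq N^2$ and $\rho_iR_i \ll \log N$. So $x_i$ and $(1+\rho_ix_i)^{\pm1}$ are holomorphic and of size at most $N^{O(1)}$ on $\Omega$. On $S$ we have $0 \leq u_i \leq R_i/(8Q)$. In the short case $|\kappa_i|R_i \leq 1$.

A function on $\Omega$ is \emph{admissible} if it vanishes on $S$ and is a sum of a standard number of terms $e^{\ell}g$, where
\begin{itemize}
\item $g$ is holomorphic and $O(1)$ on $\Omega$;
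\item $\ell$ is $\kappa_iu_i-\kappa_tu_t$ plus a real constant, for some $0 \leq i,t \leq m$, and $\ell \leq 0$ on $S$.
\end{itemize}
For $p \in S$ put $z=x-p$. An admissible function is $O(1)$ on the ball $|z| \leq N^{-3}$. So its Taylor coefficients of standard order lie in $\cO_0$, and it has a \emph{reduction at $p$} in each ring $k_l[[z]]$.

Our first admissible function is a multiple of $F$. Let $w_i=\min(R_i,1/|\kappa_i|)$. Put $g_i=1$ if $|\kappa_i|R_i>1$, and $g_i=R_i^{-1}\int_0^{u_i}e^{-\kappa_iv}\,dv$ otherwise. Then $g_i=O(1)$ on $\Omega$, and for suitable real $b_i$ we have
\begin{equation}\label{firstlevel}
F=b_0+\sum_{i=1}^m b_i\phi_ig_i, \qquad \frac{\partial F}{\partial u_i}=\pm\frac{b_i\phi_i}{w_i}.
\end{equation}
Shrink $S$ so that one index $i_0 \geq 1$ maximises $|b_i|\phi_i$ over $1 \leq i \leq m$ throughout $S$. Since $F=0$ on $S$, also $b_0=O(|b_{i_0}|\phi_{i_0})$ there. Hence
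\[ f_0=F/(b_{i_0}\phi_{i_0}) \]
is admissible. By \eqref{firstlevel}, its reduction in $k_0[[z]]$ is non-zero at every $p \in S$.

\subsection{Lower bounds along a subvariety}

The aim of this subsection is the following.

\begin{lemma}[One extra equation]\label{extra}
Let $1 \leq l \leq j$. After shrinking $S$, there are $l+1$ admissible functions whose reductions at each $p \in S$ generate an ideal of height $l+1$ in $k_l[[z]]$.
\end{lemma}

Write $H=H_l$. Let $K_0$ be the field of elements of ${}^*\Q$ of height at most $H^{O(1)}$. Since $S$ is not thin, Lemma \ref{partial}(c) gives polynomials $P_1,\dots,P_l$. Let $J$ be an $l \times l$ minor of their Jacobian matrix that is non-zero on $Z$, and discard its zeros from $S$. Then $J(p)$ is a non-zero element of $K_0$, so it is a unit of $\cO_l$. After division by a standard power of $H$, the $P_i$ are admissible and their reductions have independent linear parts.

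If $d_{l+1}=O(d_l)$, then $l+1 \leq j$ and $k_{l+1}=k_l$, and the same construction with $l+1$ polynomials proves Lemma \ref{extra}. So assume that $d_{l+1}/d_l$ is infinite.

Let $Y$ be the unique component of $P_1=\dots=P_l=0$ containing $Z$. It is smooth at the points of $S$, is defined over the reals, and has degree $O(B^m)$. It is not special, so $F$ does not vanish identically on $Y$ near any $p \in S$. Moreover,
\begin{equation}\label{gap}
\text{a polynomial of degree $O(d_l)$ that is non-zero on $Y$ is non-zero on $Z$,}
\end{equation}
since otherwise $d_{l+1}=O(d_l)$.

Complete $P_1,\dots,P_l$ to a coordinate system on $J \neq 0$, using the $m-l$ variables whose columns were not selected for $J$. Let $\partial_1,\dots,\partial_{m-l}$ be the derivatives in those variables. They commute and annihilate the $P_i$. Their coefficients are rational functions of degree $O(d_l)$, whose derivatives of standard order at points of $S$ lie in $K_0$. For standard $M$ put
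\[ \|f\|_{p,M}=\max_{|\beta| \leq M}|\partial^\beta f(p)|. \]

We shall need to vary the parameters. For $(\rho,\kappa)$ within $N^{-C}$ of $(\rho_i,\kappa_i)$, where $C$ is a large standard constant, consider the function
\begin{equation}\label{family}
\exp\Big(\kappa\int_0^{x_i}\frac{dt}{1+\rho t}\Big),
\end{equation}
the path being the image of the segment $[0,u_i]$. It is holomorphic in $(u,\rho,\kappa)$ for $u \in \Omega$, and its ratio to $\phi_i$ has modulus between $1/2$ and $2$. By Cauchy's estimates, its derivatives in $(\rho,\kappa)$ of standard order are at most $N^{O(1)}|\phi_i|$ when $(\rho,\kappa)$ is within $N^{-C}/2$ of $(\rho_i,\kappa_i)$.

Let $\tau'=(\rho_i',\kappa_i')_i$ be real with $\tau' \equiv \tau \pmod{\fo_l}$, and let $n$ be standard. Consider the algebra
\[ \mathcal B={}^*\C \times \big({}^*\C[\mathsf x,\mathsf y]/(\mathsf x,\mathsf y)^{n+1}\big)^m. \]
Let $\Phi:\Omega \to \mathcal B$ have $0$-th component $1$, and $i$-th component \eqref{family} evaluated at $(\rho_i'+\mathsf x,\kappa_i'+\mathsf y)$. Write $\Phi_\nu$ for its coordinates in the monomial basis, ordered by increasing degree, and $i(\nu)$ for the factor to which $\nu$ belongs. Let $V_n(\tau')$ be the span of the $\Phi_\nu$. Note that $F \in V_1(\tau)$.

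For a field $K$ with $K_0 \subseteq K \subseteq {}^*\R$, write $a \preceq_K b$ if $a \leq tb$ for some positive $t \in K$. The factor $t$ may depend on the point $p$ under consideration.

\begin{lemma}[Wronskian bound]\label{wronskian}
Suppose that the entries of $\tau'$ lie in $K$, and let $f \in V_n(\tau')$ and $M=\dim\mathcal B$. After shrinking $S$, there is a function $\sum_\nu\xi_\nu\Phi_\nu$ that agrees with $f$ on $Y$ near every $p \in S$ and satisfies
\[ |\xi_\nu|\phi_{i(\nu)}(p) \preceq_K \|f\|_{p,M} \qquad \text{for all $\nu$ and all $p \in S$.} \]
\end{lemma}

\begin{proof}
Let $W_p \subseteq \mathcal B$ be the span of the values of $\Phi$ on $Y$ near $p$. It is also the span of all the $\partial^\beta\Phi(p)$, so it is stable under complex conjugation.

We first make $W_p$ independent of $p$. Fix $p \in S$, and join it to $q \in S$ by a path in the smooth locus of $Y$ avoiding the hyperplanes $1+\rho_i'x_i=0$. Continuation along the path gives $\sigma_{\mathbf n}\Phi$ near $q$, for some integer vector $\mathbf n$. Here the $i$-th component of $\sigma_{\mathbf n}$ is $\exp\big(2\pi\sqrt{-1}\,n_i(\kappa_i'+\mathsf y)/(\rho_i'+\mathsf x)\big)$, or $1$ if $i=0$ or $\rho_i'=0$. Continuation preserves the span of the values, so $W_q=\sigma_{-\mathbf n}W_p$. Conjugating gives $W_q=\sigma_{\mathbf n}W_p$. Thus $2\mathbf n$ stabilises $W_p$. A quotient of $\Z^m$ has at most $2^m$ elements of order dividing $2$, so there are at most $2^m$ possible spaces $W_q$. After shrinking, they all equal one space $W$.

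The form $d\Phi/\Phi$ is rational in $x$. So for standard $\beta$ we have $\partial^\beta\Phi=A_\beta\Phi$, where $A_\beta$ is a $\mathcal B$-valued rational function of degree $O(d_l)$, and $A_\beta(p)$ has coordinates in $K$. Once the span of the $A_\beta$ with $|\beta| \leq t$ over the function field of $Y$ stops growing with $t$, it never grows again. So its final dimension $e$ is attained at $t=M$. Choose an $e \times e$ minor of $(A_\beta)_{|\beta| \leq M}$ that is non-zero on $Y$. By \eqref{gap} we may discard its zeros. For the remaining $p$, the vectors $A_\beta(p)$ with $|\beta| \leq M$ span $\Phi(p)^{-1}W$.

Let $I$ be the set of positions that occur as the first non-zero coordinate of a vector in $W$. The coordinates in $I$ form a basis of the dual of $W$. So there is a unique linear form $\xi$ supported on $I$ such that $\xi(\Phi)=f$ on $Y$ near each $p \in S$.

Write $\Phi(p)=\phi'G$, where $\phi'$ is the tuple of constant terms of the components. Then $\phi_i' \asymp \phi_i(p)$, and multiplication by $G$ is unitriangular with entries at most $N^{O(1)}$. Hence $\Phi(p)^{-1}W$ has the same set $I$ of first positions. For $\nu \in I$, elimination gives a $K$-linear combination $v_\nu$ of the $A_\beta(p)$, $|\beta| \leq M$, whose first non-zero coordinate is a $1$ in position $\nu$. The number
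\[ \xi(\Phi(p)v_\nu)=\xi_\nu\phi'_{i(\nu)}+\sum_{\nu'>\nu}(Gv_\nu)_{\nu'}\,\xi_{\nu'}\phi'_{i(\nu')} \]
is a $K$-linear combination of the $\partial^\beta f(p)$ with $|\beta| \leq M$. The coefficients $(Gv_\nu)_{\nu'}$ are bounded by elements of $K$. The lemma follows by downward induction on $\nu$.
\end{proof}

If we apply this with $\tau'=\tau$, the factor lost may be far larger than $H^{O(1)}$. This happens, for example, when an exponent is extremely close to $1$. We therefore move $\tau$ into smaller and smaller fields.

\begin{proof}[Proof of Lemma \ref{extra}]
Let $K \subseteq {}^*\R$ be a real closed field of finite transcendence degree over $K_0$. A \emph{model over $K$} consists of a tuple $\tau' \equiv \tau \pmod{\fo_l}$ with entries in $K$, weights $\mu_0,\dots,\mu_m \in {}^*\R_{\geq 0}$ that are not all zero, and a function
\[ \widetilde F=\sum_\nu\xi_\nu\Phi_\nu+\sum_{i=0}^m\phi_ie_i. \]
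Here the first sum lies in some $V_n(\tau')$, the $e_i$ are holomorphic on $\Omega$, and we require:
\begin{enumerate}
\item[(i)] $\widetilde F=F$ on $Y$ near every $p \in S$;
\item[(ii)] $|\xi_\nu| \leq \mu_{i(\nu)}$, and $|e_i| \leq t\mu_i$ on $\Omega$ for every positive $t \in K$;
\item[(iii)] for some standard $M$, we have $\max_i\mu_i\phi_i(p) \preceq_K \|F\|_{p,M}$ for all $p \in S$.
\end{enumerate}
Lemma \ref{wronskian} with $f=F$ gives a model over the real closure of $K_0(\tau)$, with $e_i=0$ and $\mu_i=\max_{i(\nu)=i}|\xi_\nu|$. These weights are not all zero because $Y$ is not special.

Suppose that we have a model over $K$ and that $K_0$ is not cofinal in $K$. Take $K'$ and $\fo'$ from Lemma \ref{valuation}, and note that $\fo' \subseteq \fo_l$. We construct a model over $K'$. The entries of $\tau'$ are $O(N^2)$, so there are a tuple $\tau''$ over $K'$ and a positive $\eta \in \fo'$ with $|\tau''-\tau'| \leq \eta$. By (iii) and saturation, there is a standard $a$ such that
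\begin{equation}\label{eta}
\eta^a\max_i\mu_i\phi_i(p) \leq \|F\|_{p,M} \qquad (p \in S).
\end{equation}
Expand each $\Phi_\nu$ in the parameters about $\tau''$, to order $a+1$. The remainder is at most $N^{O(1)}\eta^{a+2}|\phi_{i(\nu)}|$. By (ii) we obtain
\[ \widetilde F=f+\sum_i\phi_ie_i', \qquad f \in V_{n+a+1}(\tau''), \qquad |e_i'| \leq \eta^{a+1}\mu_i. \]
For standard $M' \geq M$, Cauchy's estimates and \eqref{eta} give
\[ \|f\|_{p,M'} \leq \|F\|_{p,M'}+H^{O(1)}\eta^{a+1}\max_i\mu_i\phi_i(p) \leq 2\|F\|_{p,M'}. \]
Apply Lemma \ref{wronskian} to $f$ over $K'$, and replace $f$ by the resulting function, with coefficients $\xi_\nu'$. Put
\[ \mu_i'=\max\Big(\eta^a\mu_i,\ \max_{i(\nu)=i}|\xi_\nu'|\Big). \]
Condition (i) is preserved. Condition (ii) holds over $K'$ because $|e_i'| \leq \eta\mu_i'$. Condition (iii) follows from \eqref{eta} and Lemma \ref{wronskian}.

The transcendence degree drops at each step. So we reach a model over a field in which $K_0$ is cofinal, that is, over a subfield of $\cO_l$. Shrink $S$ so that one index $t$ maximises $\mu_i\phi_i$ throughout $S$. By (i) and (ii), the function $g=N^{-C}\widetilde F/(\mu_t\phi_t)$ is admissible for large standard $C$. By (iii) and Leibniz's rule, at each $p \in S$ some $\partial^\beta g(p)$ of standard order is a unit of $\cO_l$.

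The reductions of the $P_i$ generate a prime ideal of height $l$ in $k_l[[z]]$. This ideal is stable under the reductions of the derivations $\partial_1,\dots,\partial_{m-l}$, so it does not contain the reduction of $g$. This proves the lemma.
\end{proof}

\subsection{Interpolation functionals}

\begin{lemma}\label{functionals}
After shrinking $S$, there are admissible functions $f_1,\dots,f_j$, numbers $T_0,\dots,T_j \geq 1$ with
\[ T_0 \ll \log 2Q, \qquad T_l \ll d_l\log N \quad (1 \leq l \leq j), \]
and compact sets $X_0(p) \subseteq \Omega$, for $p \in S$, with the following properties.
\begin{enumerate}
\item[(a)] Each point of $X_0(p)$ is reached from $p$ by moving $x$ by at most $N^{-5}$, and then moving $u_{i_0}$ by $w_{i_0}/(16Q)$ in modulus.
\item[(b)] For every $\beta \in {}^*\Z_{\geq 0}^{j+1}$ there is a linear functional $\Lambda_{p,\beta}$ on the holomorphic functions on $\Omega$ such that
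\[ |\Lambda_{p,\beta}(g)| \leq e^{\sum_l\beta_lT_l}\max_{X_0(p)}|g|, \qquad \Lambda_{p,\beta}(f^\beta g)=g(p), \]
and $\Lambda_{p,\beta}(f^\gamma g)=0$ whenever $\gamma>\beta$ lexicographically. Here $f^\gamma=f_0^{\gamma_0}\cdots f_j^{\gamma_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the $f_l$ so that the reductions of $f_0,\dots,f_l$ generate an ideal of height $l+1$ in $k_l[[z]]$, at each $p$. Let $\fm=(z)$. The height condition holds if and only if there are a standard $M$, and a tuple $y$ of $m-l-1$ linear forms in $z$ with standard integer coefficients, such that
\begin{equation}\label{colength}
\dim k_l[[z]]\big/\big((f_0,\dots,f_l,y)+\fm^{M+1}\big) \leq M.
\end{equation}
Indeed, \eqref{colength} gives $\fm^M \subseteq (f_0,\dots,f_l,y)$ by Nakayama's lemma, and the converse follows from prime avoidance. Now \eqref{colength} says that some minor formed from Taylor coefficients has modulus at least $H_l^{-O(1)}$. It is therefore a countable union of internal conditions on $p$, and it remains true when $k_l$ is replaced by $k_{l+1}$.

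We already have $f_0$. Given $f_0,\dots,f_{l-1}$, their reductions generate an ideal of $k_l[[z]]$ whose minimal primes all have height $l$. Some standard integer combination $f_l$ of the functions in Lemma \ref{extra} avoids these primes. After shrinking, the same combination works for every $p$.

Fix $p$ and $1 \leq l \leq j$. Lift the relations $z_i^M \in (f_0,\dots,f_l,y)+\fm^{M+1}$ to $\cO_l$. For $|z| \leq N^{-4}$ this gives
\[ |z|^M \leq H_l^{O(1)}\big(\max(|f_0|,\dots,|f_l|,|y|)+|z|^{M+1}\big)+\eta \]
with some $\eta \in \fo_l$. So if $r_l=H_l^{-C_l}$, with $C_l \geq 5$ a large enough standard integer, then
\begin{equation}\label{loj}
\max(|f_0|,\dots,|f_l|,|y|) \geq r_l^{M+1} \qquad \text{on the sphere } |z|=r_l.
\end{equation}
We may use one $M$ for all $l$, and take $C_{l+1} \geq (M+2)C_l$. After shrinking, all these choices are independent of $p$. Put $X_{j+1}=\{p\}$ and
\[ X_l=\{|z| \leq r_l : f_0=\dots=f_{l-1}=0,\ |f_l| \geq r_l^{M+1}\} \qquad (1 \leq l \leq j). \]
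Let $X_0$ be the union of the circles in the $u_{i_0}$-direction of radius $w_{i_0}/(16Q)$ centred at the points of $X_1$. Then (a) holds. We claim that for $0 \leq l \leq j$, suitable $T_l$ of the stated size, and all holomorphic $g$,
\begin{equation}\label{chain}
f_l=0 \text{ on } X_{l+1}, \qquad |f_l| \geq e^{-T_l} \text{ on } X_l, \qquad \max_{X_{l+1}}|g| \leq \max_{X_l}|g|.
\end{equation}
The first assertion holds by definition, as does the second for $l \geq 1$. Integrating \eqref{firstlevel} from the centre of each circle gives $|f_0| \gg 1/Q$ on $X_0$. The third assertion for $l=0$ is the maximum principle in a disc.

For the third assertion with $l \geq 1$, let $q \in X_{l+1}$, so that $|y(q)|<r_l^{M+1}$. The $m-1$ equations $f_0=\dots=f_{l-1}=0$, $y=y(q)$ define an analytic set through $q$, all of whose components have positive dimension. By the maximum principle, $|g(q)|$ is at most the maximum of $|g|$ on the intersection of this set with the sphere $|z|=r_l$. By \eqref{loj} that intersection lies in $X_l$. This proves \eqref{chain}.

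Finally we define functionals $\Lambda_l$ by downward induction, starting from $\Lambda_{j+1}(g)=g(p)$. On multiples of $f_l^{\beta_l}$ put $\Lambda_l(f_l^{\beta_l}g)=\Lambda_{l+1}(g)$. By \eqref{chain}, the norm of $\Lambda_l$ with respect to $\max_{X_l}|\cdot|$ is at most $e^{\beta_lT_l}$ times the norm of $\Lambda_{l+1}$ with respect to $\max_{X_{l+1}}|\cdot|$. Extend $\Lambda_l$ to all holomorphic functions by the Hahn--Banach theorem. Put $\Lambda_{p,\beta}=\Lambda_0$. The first two properties in (b) are immediate. If $\gamma$ first differs from $\beta$ at $l$, and $\gamma_l>\beta_l$, then $\Lambda_0(f^\gamma g)$ is the value of $\Lambda_{l+1}$ at a multiple of $f_l$. This is zero because $f_l$ vanishes on $X_{l+1}$.
\end{proof}

\subsection{The determinant}

Let $\omega$ be a large standard number, and put
\[ D=\Big\lceil\omega\Big(\frac{\log N}{\log 2Q}\Big)^{m-1}\Big\rceil, \qquad T=D\log N. \]
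Let $\ell$ run over the exponents occurring in the admissible functions $f_0,\dots,f_j$. In the general case we divide $S$ into $(\log T)^{O(1)}$ classes, so that on each class each $\ell$ behaves in one of two ways. Either $\ell<-T^2$ throughout the class, and we call $\ell$ \emph{negligible}, or $1+|\ell|$ varies by a factor at most $5/4$. In the short case we use one class and call no $\ell$ negligible. Each $\ell$ then varies by at most $1/(4Q)$ on $S$.

In both cases $D$ times the number of classes is $O(B)$. Since $S$ is not thin, there is a class $S'$ such that every polynomial of degree at most $D$ vanishing on $S'$ vanishes on $Z$. Also $d_l>D$ for $l>j$. From here on, implied constants do not depend on $\omega$.

Choose $\chi(D)$ points $p \in S'$ and $\chi(D)$ monomials $x^a$ of degree at most $D$ with $\det(p^a) \neq 0$. Clearing denominators gives $|\det(p^a)| \geq e^{-mT\chi(D)}$. Form the square matrix
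\[ \mathcal M=\big(\Lambda_{p,\beta}(x^af^\gamma)\big)_{(p,\beta),(a,\gamma)}, \qquad 0 \leq \beta_l,\gamma_l \leq T/T_l, \]
and let $n$ be its size. Then $n \leq e^{O(T)}$. By Lemma \ref{partial}(a),
\begin{equation}\label{size}
n \gg \prod_{l=1}^m\min(d_l,D)\cdot\frac{T}{\log 2Q}\prod_{l=1}^j\max\Big(1,\frac{D}{d_l}\Big)=\frac{D^mT}{\log 2Q} \geq \omega\Big(\frac{T}{\log 2Q}\Big)^m.
\end{equation}
By Lemma \ref{functionals}(b), $\mathcal M$ is block triangular and every diagonal block is $(p^a)$. Hence
\begin{equation}\label{lower}
|\det\mathcal M| \geq e^{-mTn}.
\end{equation}

For an upper bound, fix $p_0 \in S'$ and define a norm on $u$-space by
\[ \|v\|=\max\Big(\max_i\frac{2|v_i|}{R_i},\ \max_{\ell\text{ not negligible}}\frac{|d\ell(v)|}{1+|\ell(p_0)|}\Big). \]
The open unit ball about $p_0$ lies in $\Omega$. On it, $\operatorname{Re}\ell \leq 1$ for every $\ell$ that is not negligible. The class $S'$ lies within distance $1/(4Q)$ of $p_0$. By Lemma \ref{functionals}(a), the sets $X_0(p)$ with $p \in S'$ lie within distance $1/(2Q)$ of $p_0$, and $\operatorname{Re}\ell \leq 1-T^2$ on them for negligible $\ell$.

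Delete from each $f_l$ the terms with negligible $\ell$. This changes $x^af^\gamma$ by at most $e^{O(T)-T^2}$ on the sets $X_0(p)$. The new function is at most $e^{O(T)}$ on the unit ball. So its homogeneous part of degree $t$ about $p_0$ is at most $e^{O(T)}(2Q)^{-t}$ on the sets $X_0(p)$. Thus, for any standard $C \geq 1$, each $x^af^\gamma$ agrees on these sets, up to $e^{O(T)-CT}$, with a polynomial in $u$ of degree at most $CT/\log 2Q$.

The functionals have norm at most $e^{mT}$. So the entries of $\mathcal M$ are at most $e^{O(T)}$, and they differ by at most $e^{O(T)-CT}$ from those of a matrix of rank $O((CT/\log 2Q)^m)$. By \eqref{size}, this rank is at most $n/2$ once $\omega$ is large in terms of $C$. Then at least half of the singular values of $\mathcal M$ are at most $e^{O(T)-CT}$, and all are at most $e^{O(T)}$. Therefore
\[ |\det\mathcal M| \leq e^{(O(1)-C/2)Tn}. \]
For large $C$ this contradicts \eqref{lower}. This proves Proposition \ref{cutting}, and with it Theorem \ref{counting}. \qed

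\section{Proofs of Theorems \ref{expansion} and \ref{relations}}\label{proofrelations}

\begin{proof}[Proof of Theorem \ref{relations}]
We may assume that $s \geq 3$, that $d=1$, that $\eps<1/2$ and that $N$ is large. All solutions in this proof are non-degenerate. Put $e=(s-1)(s-2)+\eps$.

Suppose that there is a solution with entries in $\alpha+\{0,\dots,X\}$. Its terms of largest modulus have the same sign, so they are at most $s$ times the next largest. Distinct entries have ratio at least $2^{1/(\alpha+X)}$. Hence
\begin{equation}\label{cbound}
|c| \leq s(\alpha+X).
\end{equation}
This verifies the condition on the exponents in \eqref{F} in each application below.

We apply Theorem \ref{counting} with $\eps/s$ in place of $\eps$, with $m \leq s$, and with heights at most $N$. It produces varieties of degree $\Delta \ll (\log N)^{s(s-1)+\eps}$, so that $3s^3\Delta^2 \leq (\log N)^{2s^2}$. By Lemma \ref{special}, in the coordinates $a_1,\dots,a_s$ any such variety is a line through the origin. In particular there is none if one of the variables is held fixed.

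Fix $a_s$, and fix the set of variables that equal $\alpha$. The remaining $m \leq s-1$ variables lie in $\alpha+1+\Q_N$. Theorem \ref{counting} leaves $O((\log N)^e)$ solutions, or $O(1)$ if the progression is $\delta$-short. Summing over $a_s \in A$ proves the theorem in the short case, and also when $|A| \leq \sqrt N$.

Now let $|A|>\sqrt N$. By the same argument, $O((\log N)^e)$ solutions have an entry equal to $\alpha$. Among the others choose one on each line through the origin that contains any. Theorem \ref{counting} with $m=s$ shows that there are $O((\log N)^{s^2})$ such lines. So all but $O(|A|)$ solutions lie on lines through the origin containing at least two solutions.

Such a line is spanned by a primitive vector $v \in \Z_{>0}^s$ with largest entry $|v| \leq N$. This vector is itself a solution of \eqref{equation}, and the line contains at most $\min(|A|,2N/|v|)$ points of $A^s$. Let $2s \leq X \leq N$. If $|v| \leq X$, then dividing $v$ by its smallest entry gives a solution with one entry $1$ and the others in $1+\Q_X$. By Theorem \ref{counting}, and \eqref{cbound} with $\alpha=1$, there are $O((\log X)^e)$ such $v$. Summing over dyadic ranges,
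\[ \sum_v\min(|A|,2N/|v|) \ll |A|\sum_{t \geq 0}2^{-t}(L+t)^e \ll |A|L^e. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{equalsums} and Theorem \ref{expansion}]
Split a solution of $a_1^c+\dots+a_s^c=b_1^c+\dots+b_r^c$ into minimal vanishing subsums, of sizes $s_1,\dots,s_t \geq 2$. By Theorem \ref{relations}, each of the $O(1)$ patterns contributes
\begin{equation}\label{pattern}
\ll |A|^tL^{\sum_i(s_i-1)(s_i-2)+\eps}.
\end{equation}
Each subsum uses both sides of the equation, so $t \leq r$. If $t=r=s$, then the solution is a permutation. This proves the corollary.

Now take $r=s=k$ and $t=k-j$, with $1 \leq j \leq k-1$. Then $\sum_i(s_i-2)=2j$ and $s_i-1 \leq 2k-1$. So \eqref{pattern} is $O(|A|^k\theta^j)$, where $\theta=L^{4k-2+\eps}/|A|$. Theorem \ref{expansion} is trivial if $\theta>1$. Otherwise the total number of solutions is at most $k!|A|^k(1+O(\theta))$, and the Cauchy--Schwarz inequality gives $|kA^{[c]}| \geq (1-O(\theta))|A|^k/k!$. In the other direction, $|kA^{[c]}| \leq \binom{|A|+k-1}{k}$. For a $\delta$-short progression both arguments apply with $L$ replaced by $1$.
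\end{proof}

\section{Proof of Theorem \ref{conditional}}\label{proofconditional}

Schanuel's conjecture states that $\trdeg\Q(V,e^V) \geq \dim V$ for every finite-dimensional $\Q$-subspace $V$ of $\C$. It suffices to show that, up to scaling, \eqref{equation} has $O_s(1)$ non-degenerate solutions in positive elements of $\Q(\alpha)$.

Let $V$ be a $\Q$-space of dimension $n$ spanned by logarithms of such elements. We claim that its \emph{defect} $n-\trdeg\Q(e^{cV})$ is at most $4$.

Let $V'=V \cap c^{-1}V$ and $n'=\dim V'$. Represent the inclusion $V' \to V$ and multiplication by $c$ by rational matrices $M_0$ and $M_1$. The columns of $M_1-cM_0$ are linear relations over $\Q(c)$ among a basis of $V$. Let $c' \neq c$ be the image of $c$ under an automorphism of $\C$. The kernels of $M_1-cM_0$ and $M_1-c'M_0$ have equal dimension and trivial intersection. So $M_1-cM_0$ has rank at least $n'/2$. Since $e^V$ is algebraic over $\Q(\alpha)$, it follows that
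\[ \trdeg\Q(c,V,e^V) \leq n-n'/2+2. \]
The conjecture for $V$ gives $n' \leq 4$. The conjecture for $V+cV$, which has dimension $2n-n'$, bounds the defect by $2+n'/2 \leq 4$, as claimed.

Start with $V=0$. If some non-degenerate solution has $\log(a_i/a_1) \notin V$ for some $i$, then adjoin all its $\log(a_i/a_1)$ to $V$. This strictly increases the defect. Otherwise the numbers $e^{cw}$, for $w$ in a basis of the new space modulo the old, would be algebraically independent over the old field $\Q(e^{cV})$. Then \eqref{equation} would split into vanishing subsums according to cosets of the old space, contrary to non-degeneracy.

After at most four steps, a space $V$ of dimension at most $4s$ contains $\log(a_i/a_1)$ for every non-degenerate solution. Dividing \eqref{equation} by $a_1^c$ gives a linear equation $\pm y_2 \pm \dots \pm y_s=1$ with unknowns in the multiplicative group $e^{cV}$, which has rank at most $4s$. By the theorem of Evertse, Schlickewei and Schmidt \cite{ESS}, its number of non-degenerate solutions is bounded in terms of $s$ and the rank. \qed

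\end{document}
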